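\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{Lef}{Lefschetz fixed point theorem}
\newtheorem*{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{Rmk}{Remark}

\newcommand{\x}{\times}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ff}{\mathfrak{f}}
\numberwithin{equation}{section}

\begin{document}
\title[The Lefschetz theorem and leafwise intersection points]{The Lefschetz theorem and leafwise intersection points of prescribed period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang used symplectic homology to show that a Hamiltonian diffeomorphism displacing the boundary of a Liouville domain $W$ has leafwise intersection points of every period in the completion, provided that $\chi(W,\p W)$ is odd. In this note we derive his theorem from the classical Lefschetz fixed point theorem and a comparison of volumes. The argument needs only $\chi(W,\p W)\neq0$, and it removes his assumptions on the Reeb orbits and on the first Chern class.
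\end{abstract}

\maketitle

\section{Main result}

Consider a Liouville domain $(W,d\lambda)$ of dimension $2n\geq2$. We write $V=\p W$ for its boundary, which may be disconnected, and $\alpha=\lambda|_V$ for the contact form. The completion
$$
\widehat W=W\cup_V\big(V\x[1,\infty)\big)
$$
carries the symplectic form $\widehat\om$ equal to $d\lambda$ on $W$ and to $d(r\alpha)$ on $V\x[1,\infty)$. The Liouville flow extends these cylindrical coordinates to $V\x(1-\epsilon,\infty)$, with $V=V\x\{1\}$. The Reeb vector field $R$ of $\alpha$ and its flow $\varphi_R^t$ act on the first factor of this cylinder.

A \emph{perturbation} is a function $F\in C_c^\infty(S^1\x\widehat W)$, and $\phi_F$ is the time one map of its Hamiltonian flow. We say that $F$ \emph{displaces} a set $A$ if $\phi_F(A)\cap A=\emptyset$. As in \cite{Kan}, a \emph{leafwise intersection point of $F$ with period $\tau\in\R$} is a point $x$ of the cylinder satisfying
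$$
\phi_F\big(\varphi_R^\tau(x)\big)=x.
$$
Let $\ff$ be the maximum of $r$ on the support of $F$, where $r$ is set equal to $0$ off the cylinder. We prove the following.

\begin{ThmA}
Let $(W,d\lambda)$ be a Liouville domain whose Euler characteristic $\chi(W,\p W)$ is nonzero, and let $F\in C_c^\infty(S^1\x\widehat W)$ displace $V$. Then for every $\tau\in\R$ there is an $r_\tau\in(1,\ff]$ such that $V\x\{r_\tau\}$ contains a leafwise intersection point of $F$ with period $\tau$.
\end{ThmA}

Leafwise intersections were introduced by Moser \cite{Mos}. Usually the hypersurface is fixed and the period is free; see \cite{AF} and the references there. The statement above, in which the period is fixed, is due to Kang \cite[Theorem A]{Kan} under three additional hypotheses: $\alpha$ is nondegenerate, $c_1(W)|_{\pi_2(W)}=0$, and $\chi(W,\p W)$ is odd. Dropping them admits, for example, all starshaped hypersurfaces in $\C^n$, and Liouville domains with completion $T^*S^2\x\C$.

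The only earlier proof we know is Kang's. It sets up a Morse--Bott Floer complex for a Hamiltonian of slope $\tau$, computes its Euler characteristic, and uses continuation maps to show that inserting a generic $F$ does not change the homology. Periods of the opposite sign are obtained from symplectic cohomology. Two limiting arguments then cover the remaining periods and nongeneric $F$.

We keep Kang's geometric idea, which is to compose $\phi_F$ with an extension of the Reeb flow and to exclude fixed points in $W$ by displacement. Our observation is that this composition maps the compact manifold $\{r\leq\ff\}$ to itself and is homotopic to the identity there. The Lefschetz theorem therefore gives a fixed point directly, for every $\tau$ and every $F$, with no Floer theory, genericity or limits. For a starshaped hypersurface the compact manifold is a ball, and Brouwer's theorem suffices.

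Two further ideas come from elsewhere. It is well known that the Euler characteristic of fixed point Floer homology is, up to sign, a Lefschetz number; see for instance \cite{McL} and \cite[Section 3]{Auy}. This motivates our argument but is not used in it. The passage from displacing $V$ to displacing $W$ is taken in \cite{Kan} from Frauenfelder, Schlenk and van Koert \cite[Lemma 3.4]{FSvK}. We claim no novelty for this step or for the use of volume in it, but we prove it in the form we need, with the same $F$ and with $V$ possibly disconnected.

The paper \cite{Kan} also proves vanishing results for symplectic homology (Corollaries A1 and A2 there). They come from its Floer theoretic construction rather than from the statement of Theorem A, and we neither use nor reprove them.

\section{Proof of the result}

\subsection{Conventions and notation}
Fix a perturbation $F$ displacing $V$.
\begin{itemize}
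\item Volume is measured with $\widehat\om^n$. It is preserved by the Hamiltonian flow $\phi_F^t$, $t\in[0,1]$.
\item We have $\ff>1$. Otherwise the Hamiltonian vector field of $F$ would vanish on $V\x(1,\infty)$, hence on $V$ by continuity, and $V$ would not be displaced.
\item We put $M:=W\cup(V\x[1,\ff])$. This is a compact manifold with boundary which deformation retracts onto $W$.
\item Each $\phi_F^t$ is a diffeomorphism of $\widehat W$ fixing $V\x[\ff,\infty)$ pointwise. Hence $\phi_F^t(M)=M$.
\end{itemize}

The closed manifold $V$ has odd dimension, so $\chi(V)=0$ by \cite[Corollary 3.37]{Hat}. Thus
\begin{equation}\label{eq:chi}
\chi(M)=\chi(W)=\chi(W,\p W)+\chi(V)=\chi(W,\p W).
\end{equation}
We use the following textbook result \cite[Theorem 2C.3]{Hat}. It applies to $M$ because compact smooth manifolds with boundary are triangulable.

\begin{Lef}
Let $X$ be a finite simplicial complex and $g:X\to X$ a continuous map. If $\sum_k(-1)^k\operatorname{tr}\big(g_*|_{\mathrm H_k(X;\Q)}\big)\neq0$, then $g$ has a fixed point. In particular, this is so if $g$ is homotopic to the identity and $\chi(X)\neq0$.
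\end{Lef}

\subsection{Displacement and volume}

\begin{Lem}
The perturbation $F$ displaces $W$.
\end{Lem}

\begin{proof}
Write $\phi=\phi_F$. We first show that $V\cap\phi(W)=\emptyset$. Suppose that a component $\Sigma$ of $V$ meets $\phi(W)$. Since $\Sigma$ is connected and misses the boundary $\phi(V)$ of $\phi(W)$, it lies in $\phi(W\setminus V)$. It is therefore disjoint from $\phi(C)$, where
$$
C:=\Sigma\x[1,\ff].
$$
So $\phi(C)$ is a connected subset of $M\setminus\Sigma$, and it contains $\Sigma\x\{\ff\}$, which $\phi$ fixes. The set $\Sigma\x(1,\ff]$ is open and closed in $M\setminus\Sigma$, and hence contains $\phi(C)$. By compactness,
$$
\phi(C)\subset\Sigma\x[1+\delta,\ff]\quad\text{for some }\delta>0.
$$
Then $\phi(C)$ has smaller volume than $C$, a contradiction.

The same argument applied to $\phi^{-1}$ gives $\phi(V)\cap W=\emptyset$. Consequently
$$
W\cap\phi(W)=(W\setminus V)\cap\phi(W\setminus V).
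$$
The left side is compact and the right side is open in $W\setminus V$. This set is thus a closed $2n$-manifold with the exact volume form $(d\lambda)^n$, and it is empty by Stokes' theorem.
\end{proof}

\subsection{Proof of Theorem A}

Choose a smooth function $\beta:\R\to[0,1]$ with $\beta(r)=0$ for $r\leq1-\epsilon/2$ and $\beta(r)=1$ for $r\geq1$. Extend the vector field $\beta(r)R$ by zero to $\widehat W$, and let $\psi^t$ be its flow. This flow preserves $r$, so it preserves both $W$ and $M$. On $V\x[1,\infty)$ it agrees with $\varphi_R^t$.

Given $\tau\in\R$, the maps
$$
\phi_F^t\circ\psi^{t\tau}:M\longrightarrow M,\qquad t\in[0,1],
$$
form a homotopy from the identity to $\phi_F\circ\psi^\tau$. Since $\chi(M)\neq0$ by \eqref{eq:chi}, the Lefschetz theorem gives a point $x\in M$ with
$$
\phi_F\big(\psi^\tau(x)\big)=x.
$$
If $x$ were in $W$, then $\psi^\tau(x)\in W$, and so $x\in\phi_F(W)\cap W$, contrary to the Lemma. Hence $x\in V\x\{r_\tau\}$ for some $r_\tau\in(1,\ff]$. There $\psi^\tau=\varphi_R^\tau$, and therefore $\phi_F(\varphi_R^\tau(x))=x$. \hfill$\square$

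\begin{Rmk}
The only symplectic property of $\phi_F$ used in the proof is that it preserves volume, and this cannot be omitted. A radial diffeomorphism $(y,r)\mapsto(y,\rho(r))$, compactly supported in the cylinder and with $\rho(1)>1$, is isotopic to the identity and displaces $V$. It has a leafwise intersection point of period $\tau$ only if $\varphi_R^\tau$ has a fixed point on $V$, which fails for small $\tau\neq0$.
\end{Rmk}

\end{document}
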